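# Uniqueness of the gauge invariant three boson vertices in the Standard Model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The off-shell three boson vertices of the pinch technique obey QED-like Ward identities, but so do infinitely many other vertices with the same S-matrix. We prove that at one loop power counting removes this ambiguity. Consider any set of bosonic $n$-point vertices of the Standard Model which obey the Ward identities, reproduce the $d$-dimensional unitarity cuts of the on-shell amplitudes, and satisfy renormalizable power counting for each choice of masses in the loop. Then all vertices with $n\geq3$, including their transverse parts, are completely fixed for arbitrary *off-shell* momenta. They are those of the pinch technique, or equivalently of the background Feynman gauge. The self-energies are fixed up to the counterterm of the Higgs mass parameter. No gauge fixing, pinching algorithm or internal spectrum is assumed. In a general gauge-Higgs theory uniqueness holds if and only if the Goldstone directions generate the whole scalar representation. The power counting bound cannot be relaxed by even one unit.

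# 1 Introduction

Off-shell Green's functions of a non-Abelian theory depend on the gauge. The pinch technique (PT) replaces them by gauge independent ones, obtained by moving terms between the graphs of a physical amplitude before the loop integration [1,2]. Papavassiliou and Philippides [3] used it to construct the one-loop three boson vertices (TBV) of the Standard Model (SM) with all momenta off shell. They showed that the gauge independence of the S-matrix forces these vertices to obey tree-like Ward identities (WI), for instance

$$q^\mu\widehat\Gamma^{ZW^-W^+}_{\mu\alpha\beta}+iM_Z\widehat\Gamma^{\chi W^-W^+}_{\alpha\beta}=gc\left[\widehat\Pi^W_{\alpha\beta}(p_1)-\widehat\Pi^W_{\alpha\beta}(p_2)\right],\tag{1.1}$$

where $c=M_W/M_Z$.

The *construction* of such functions is by now well understood. They agree with those of the background field method (BFM) when the quantum gauge parameter is $\xi_Q=1$ [4]. This correspondence has been extended to all orders, in QCD [5] and in the electroweak theory [6]; see [7] for a review. All one-loop form factors of the three gluon vertex are known [8].

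Whether anything *singles out* these functions is a different question. Denner, Dittmaier and Weiglein [9] pointed out that the BFM vertices obey the same WI for every $\xi_Q$, and that terms which satisfy the WI by themselves can be shifted from one vertex to another. They concluded that the choice is a convention. Indeed, a modified pinching rule reproduces any value of $\xi_Q$ [10].

The closest earlier answer is that of Papavassiliou and Pilaftsis [11], and concerns two-point functions. They observed that $\xi_Q\neq1$ produces unphysical thresholds, and that deleting these spoils the high-energy behaviour. They also gave a renormalization group argument for the uniqueness of the PT self-energies. We know of no such result for vertices, whose transverse parts are not seen by Eq.(1.1).

In this paper we settle the question at one loop, for any number of bosonic legs.

a) We prove a converse of the result of [3]. Let $\Gamma$ generate any vertices which obey the WI, have the correct on-shell cuts, and satisfy power counting term by term. Then in the SM

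$$\Gamma=\widehat\Gamma+\kappa\int d^dx\,(\varphi^2-v^2),\tag{1.2}$$

where $\widehat\Gamma$ generates the PT vertices, $\varphi$ is the Higgs doublet in real notation, and $\kappa$ is a constant. Thus the off-shell TBVs admit no freedom at all.

b) We show that the WI and power counting alone fix all mass-suppressed terms of the integrands, once the leading high-energy terms are given.

c) We determine exactly which scalar sectors have the uniqueness property, and show that our power counting bound is optimal.

Several of our tools are borrowed. Counting the momenta required by gauge invariance and by the Adler zero is the idea behind the uniqueness theorems for massless on-shell tree amplitudes [12]. We also use unitarity cuts and integrand reduction [13], and the equivalence theorem [14]. That the PT has some freedom in models with several scalar multiplets was noticed by Espinosa and Yamada [15].

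Section 2 states the requirements and the theorem, and section 3 checks that $\widehat\Gamma$ meets them. In section 4 we derive three identities for the difference of two solutions, and in section 5 we solve them. Section 6 completes the proof of uniqueness. Section 7 gives the counterexamples, and section 8 our conclusions.

# 2 One-loop vertices and their cuts

We work in Euclidean space with the action

$$S=\int d^dx\left[\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12(D_\mu\varphi)^2+V(\varphi)\right],\qquad D_\mu=\partial_\mu+A^a_\mu T_a .\tag{2.1}$$

The gauge algebra $\mathfrak g$ is compact, and the real scalars take values in a space $\mathcal S$. The couplings are included in the antisymmetric matrices $T_a$ and in the structure constants $f_{abc}$. The potential is at most quartic and has a minimum at $v$. We assume that no Abelian gauge field decouples from all the scalars. Fermion loops are gauge invariant by themselves and are omitted.

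With $\varphi=v+h$ and $\Phi=(A,h)$, a gauge transformation reads

$$\delta\Phi=R\theta=(D_\mu\theta,\,-\theta\varphi)=R_0\theta-\theta\Phi,\qquad R_0\theta=(\partial_\mu\theta,\,-\theta v),\tag{2.2}$$

where $\theta$ acts on $A$ by the commutator. An external leg has a momentum $p_j$ and a wave function $w_j$. For a vector leg $w_j=\epsilon_jt_j$ with $t_j\in\mathfrak g$, and for a scalar leg $w_j=u_j\in\mathcal S$. Vertices are unrenormalized and Bose symmetric. The tadpole is kept as a separate one-point vertex.

A *polygon* $\sigma$ is a cyclically ordered partition of the $n$ legs into $r$ non-empty *corners*, together with a mass $m_a$ for each of the $r$ lines joining them. If $P_a$ is the momentum entering corner $a$, the lines carry the momenta $\ell_1=k$ and $\ell_{a+1}=\ell_a+P_a$. A leg which is alone in its corner is called *single*. We consider vertices of the form

$$\Gamma_n=\sum_\sigma\int\frac{d^dk}{(2\pi)^d}\,\frac{N_\sigma}{\rho_1\cdots\rho_r},\qquad\rho_a=\ell_a^2+m_a^2 .\tag{2.3}$$

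The sum is finite for each $n$, and every graph is shared equally between its two orientations. The numerators are linear in each $w_j$ and polynomial in the scalar products of $k$, the $p_j$ and the $\epsilon_j$. Their coefficients and the masses $m_a$ are arbitrary.

As in conventional dimensional regularization, we impose no Gram determinant relations on the scalar products. We may therefore think of all vectors as lying in $\mathbb C^L$, with $L$ a large integer.

We say that $\sigma'$ *refines* $\sigma$ if $\sigma$ is obtained by contracting some (possibly none) of the lines of $\sigma'$. For $r\geq2$ the cut of the integrand on $\sigma$ is

$$\mathrm{Cut}_\sigma\Gamma=\sum_{\sigma'\ \text{refines}\ \sigma}\ \frac{N_{\sigma'}}{\prod_{b\in\sigma'\setminus\sigma}\rho_b}\ \Bigg|_{\rho_a=0,\ a\in\sigma}.\tag{2.4}$$

Cuts are residues. They are not changed by algebraic manipulations, by shifts of $k$ in individual terms, or by pinching, that is, cancelling a propagator against a numerator.

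A term of degree $\delta$ in all the momenta is assigned the *index*

$$\omega=\delta+n-2r .\tag{2.5}$$

Our three requirements are the following.

**(P) Power counting.** The vertices have the form of Eq.(2.3), with $\omega\leq0$ for every term.

This says that each term has scaling degree at most $4-n$ in four dimensions. Good high-energy behaviour must not depend on cancellations between different thresholds. Pinch terms are allowed: those of [3] are triangles with $\delta\leq3$ and bubbles with $\delta\leq1$.

**(W) Ward identities.** For all $n\geq0$,

$$\Gamma_{n+1}\big((iq\theta,-\theta v),q;\,w_1,p_1;\dots\big)=\sum_{j=1}^n\Gamma_n(\dots;\,\theta w_j,\,p_j+q;\,\dots).\tag{2.6}$$

This is required for the integrated functions and for their cuts. In taking cuts, $\theta$ counts as a leg of momentum $q$. On the r.h.s. it sits in the corner of leg $j$.

Eq.(1.1) is a special case of Eq.(2.6). A proof carried out before integration, like the one in [3], establishes the identity for the cuts as well.

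**(C) On-shell cuts.** The amplitudes for $n\geq4$ physical bosons have the same cuts as in the conventional 't Hooft-Feynman gauge, on all polygons with at most two particles in each corner.

The amplitude is the sum of the tree graphs containing one vertex of $\Gamma$. Equivalently, it is the part of $\Gamma[\Phi]$ linear in each external wave, where $\Phi$ is the iterative solution of the classical field equations in the gauge $R_0^\dagger\Phi=0$. Only the one- and two-particle terms of $\Phi$ enter the cuts in (C), so no singular tree propagator occurs. Any rearrangement of the integrands of the conventional amplitudes satisfies (C).

Let $\mathcal S_0$ be the smallest $\mathfrak g$-invariant subspace of $\mathcal S$ which contains the Goldstone directions $T_av$.

**Theorem.**

*(i) The functional $\widehat\Gamma$ of Eq.(3.2) satisfies (P), (W) and (C).*

*(ii) If $\mathcal S_0=\mathcal S$, any $\Gamma$ satisfying (P), (W) and (C) equals $\widehat\Gamma+\int d^dx\,f(\varphi)$, where $f$ is an invariant polynomial of degree at most two.*

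*(iii) If $\mathcal S_0\neq\mathcal S$, there are solutions which differ from $\widehat\Gamma$ by non-local terms.*

In the SM the vectors $T_av$ span the three Goldstone directions, and $T_aT_av$ is a non-zero multiple of $v$. Hence $\mathcal S_0=\mathcal S$, and (ii) becomes Eq.(1.2). Part (ii) also covers QCD, where $\mathcal S=0$.

# 3 The gauge invariant vertices

Part (i) is essentially known [4,16,17]. We verify it because we need it for the cuts.

Let $\mathcal H$ be the Hessian of $S$ at $\Phi$. Fix the gauge of the fluctuation $\eta$ by adding $\frac12(K\eta)^2$. The one-loop functional is

$$\Gamma_K=\tfrac12\,\mathrm{Tr}\ln(\mathcal H+K^\dagger K)-\mathrm{Tr}\ln(KR).\tag{3.1}$$

The conventional 't Hooft-Feynman gauge is $K=R_0^\dagger$. The choice $K=R^\dagger$ is the background Feynman gauge, whose vertices are those of the PT [4,6]. It gives

$$\widehat\Gamma=\tfrac12\,\mathrm{Tr}\ln(-D^2+U)-\mathrm{Tr}\ln(-D^2+\mu),\tag{3.2}$$

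where $\mu_{bc}=T_b\varphi\cdot T_c\varphi$ and

$$U=\begin{pmatrix}\delta_{\alpha\beta}\,\mu_{bc}+2f_{abc}F^a_{\alpha\beta}&-2(T_bD_\alpha\varphi)^{T}\\[2pt]-2T_cD_\beta\varphi&V''+T_a\varphi\,(T_a\varphi)^T\end{pmatrix}.\tag{3.3}$$

Let $G$ be the inverse of either operator at $\Phi=0$. Let $Y_j$ be the part of the operator linear in leg $j$, and $Y_{ij}$ the part bilinear in legs $i$ and $j$. All the TBVs are then given by

$$\widehat\Gamma_3=\tfrac12\,\mathrm{Tr}\Big[GY_1GY_2GY_3+GY_1GY_3GY_2-\sum_{\rm cyclic}GY_{12}GY_3\Big],\tag{3.4}$$

with the ghost operator counted with weight $-2$.

Each $Y_j$ contains at most one momentum and each $Y_{ij}$ none. Therefore (P) holds for every $n$.

Both operators transform as $\delta O=[O,\theta]$. After pinching and a shift, the integrand of $\mathrm{Tr}(O^{-1}[O,\theta])$ has no propagators left. This proves (W).

For (C) take $K=R_0^\dagger+\tau(R-R_0)^\dagger$, which leaves the free propagators unchanged. Using $(\mathcal H+K^\dagger K)R=\mathcal HR+K^\dagger(KR)$ we find

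$$\frac{d\Gamma_K}{d\tau}=-\mathrm{Tr}\Big[\frac{dK}{d\tau}\,(\mathcal H+K^\dagger K)^{-1}\,\mathcal HR\,(KR)^{-1}\Big].\tag{3.5}$$

By the gauge invariance of $S$, the operator $\mathcal HR$ is proportional to $\delta S/\delta\Phi$. So every term has a corner occupied by the field equation. The one- and two-particle terms of $\delta S/\delta\Phi$ vanish on the classical solution. The cuts in (C) are thus independent of $\tau$, and (i) is proved.

# 4 The Ward identities at high energies

In sections 4 to 6 we assume $\mathcal S_0=\mathcal S$ and study $\Delta=\Gamma-\widehat\Gamma$. In sections 4 and 5 we use only that $\Delta$ obeys (P) and (W).

## 4.1 Reduction and scaling

In each corner of a polygon select all legs but one, and call the selected momenta $Q_b$. For a single vector leg $i$ in corner $a$, define

$$y_i=(\ell_a+\ell_{a+1})\cdot\epsilon_i .\tag{4.1}$$

The scalar products containing $k$ can be traded for the $\ell_a^2$, the $y_i$, the $k\cdot Q_b$, and the $k\cdot\epsilon_i$ of the remaining vector legs. The last three sets, together with the independent external scalar products, are free *coordinates on the cut*. We call a numerator *reduced* if it depends on these coordinates only. A reduced numerator which vanishes on the cut vanishes identically.

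Substitute $\ell_a^2=\rho_a-m_a^2$ and pinch every term containing some $\rho_a$, starting from the largest $r$. This makes all numerators with $r\geq2$ reduced. It changes no cut and never raises the index.

Our goal is to show that these reduced numerators vanish. *Suppose they do not.* Let $\omega_0\leq0$ be the largest index occurring in them, for any $n$. Let $\Delta_j$ collect the terms with $r\geq2$ and index $\omega_0-j$.

Divide all momenta by $\lambda$, and multiply the $n$-point integrand by $\lambda^{\omega_0-n}$. The result is $\Delta_0+\lambda\Delta_1+\dots$, with denominators $\ell_a^2+\lambda^2m_a^2$. It obeys Eq.(2.6) with $v$ replaced by $\lambda v$. At fixed coordinates its cuts are

$$\mathrm{Cut}^0_\sigma\Delta_0+\lambda\,\mathrm{Cut}^0_\sigma\Delta_1+O(\lambda^2).\tag{4.2}$$

Here $\mathrm{Cut}^0$ is Eq.(2.4) with $\rho=\ell^2$. The masses survive only as labels which distinguish polygons. From now on "the cut" means this massless cut, and $N_\sigma$ denotes the numerators of $\Delta_0$.

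At order $\lambda^0$ the WI read

$$\mathrm{Cut}^0_\sigma\Delta_0(iq\theta;\dots)=\sum_j\mathrm{Cut}^0_\sigma\Delta_0(\dots;\theta w_j,p_j+q;\dots).\tag{4.3}$$

If $\theta$ is a single leg of $\sigma$, the r.h.s. of Eq.(2.6) has no cut on $\sigma$. In that case the order $\lambda^1$ gives

$$\mathrm{Cut}^0_\sigma\Delta_0(\theta v;\dots)=\mathrm{Cut}^0_\sigma\Delta_1(iq\theta;\dots).\tag{4.4}$$

## 4.2 The leading polygons

Put $r_0=4$ if $\Delta_0$ contains a polygon with $r\geq4$. Otherwise let $r_0\in\{2,3\}$ be the largest $r$ in $\Delta_0$. Let $s$ be the smallest value of $n-r$ among the polygons with $r\geq r_0$ and $N_\sigma\neq0$.

We call any polygon with $r\geq r_0$ and $n-r=s$ *leading*. At least one leading numerator is non-zero. A proper refinement of a leading polygon has $n-r<s$, so it is absent from $\Delta_0$. The cut of $\Delta_0$ on a leading polygon is therefore $N_\sigma$ itself.

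We now derive three identities for the leading numerators. All three hold on the cut.

**(a) Transversality.** Use Eq.(4.3) with a vector leg $i$ of $\sigma$ in the role of $\theta$. The r.h.s. involves polygons with $n-1$ legs and at least $r$ lines, which are absent. Hence, for every vector leg,

$$N_\sigma(\epsilon_i\to p_i)=0 .\tag{4.5}$$

If $i$ is single, write $N_\sigma=y_iC+N'$ with $C$ and $N'$ independent of $y_i$. The substitution turns $y_i$ into $\ell_{a+1}^2-\ell_a^2$. It turns $N'$ into a reduced polynomial, which must then vanish identically. So even off the cut

$$N_\sigma(\epsilon_i\to p_i)=(\ell_{a+1}^2-\ell_a^2)\,C,\qquad C=\partial N_\sigma/\partial y_i .\tag{4.6}$$

**(b) Rotation of one leg.** Let $j$ be a single leg of a leading polygon $\sigma$. Add $\theta$ to its corner, and apply Eq.(4.3) to the resulting polygon $\sigma^*$. The r.h.s. is $N_\sigma(\theta w_j,p_j+q)$.

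The l.h.s. receives contributions from $\sigma^*$ and from its refinements with one extra line, which are leading. Let $\sigma_-$ and $\sigma_+$ be those in which the extra line separates $\theta$ from $j$, with $\theta$ before or after $j$ respectively. By Eq.(4.6) their extra line is pinched, and they contribute $iC_{\sigma_-}$ and $-iC_{\sigma_+}$.

Every other term has a numerator proportional to $q$, and a denominator which remains non-zero at $q=0$. Setting $q=0$ we obtain

$$N_\sigma(\theta w_j)=i\sum\big(C_{\sigma_-}-C_{\sigma_+}\big)\Big|_{q=0},\tag{4.7}$$

where the sum runs over the mass label of the extra line.

**(c) The Adler zero.** For every single scalar leg $j$,

$$N_\sigma\big|_{p_j=0}=0 .\tag{4.8}$$

To prove this, let $\mathcal A\subset\mathcal S$ be the subspace of wave functions $u_j$ for which Eq.(4.8) holds on all leading polygons.

The r.h.s. of Eq.(4.4) vanishes at $q=0$. Indeed, its numerators are proportional to $q$, and its uncut lines lie inside other corners, so that their denominators remain non-zero. Hence $\mathcal A$ contains every $\theta v$.

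Next let $u_j\in\mathcal A$. The variables $y_i$, $k\cdot\epsilon_i$ and $k\cdot Q_b$ remain independent on the cut at $p_j=0$, since they are coordinates for the polygon with corner $j$ removed. Both $N_{\sigma_\pm}$ vanish there, and hence so do their derivatives $C_{\sigma_\pm}$. At $q=0$ the extra line of $\sigma_\pm$ is automatically on shell. Eq.(4.7) now shows that $\theta u_j\in\mathcal A$.

Thus $\mathcal A$ is invariant and contains the Goldstone directions, so $\mathcal A=\mathcal S$. In the SM this is the step which passes the Adler zero from the Goldstone bosons to the physical Higgs boson.

# 5 The solution of the Ward identities

We now show that each single leg uses up one power of momentum, and that (P) leaves none to spare. Define

$$g_i=\begin{cases}F_i^{\mu\nu}=p_i^\mu\epsilon_i^\nu-p_i^\nu\epsilon_i^\mu&\text{for a vector leg,}\\ p_i^\mu&\text{for a scalar leg.}\end{cases}\tag{5.1}$$

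The first lemma is a momentum space form of a familiar fact: invariant local vertices are built from field strengths, except for terms of Chern-Simons type [18].

**Lemma 1.** *Let $M$ be a polynomial in scalar products, linear in the polarizations of the vector legs among $m$ given legs. Suppose that it vanishes when $\epsilon_i\to p_i$ for any one of these vector legs, and when $p_i=0$ for any one of the scalar legs. Assume that either*

*(1) $p_1,\dots,p_m$ are independent, in which case $M$ may depend on further vectors; or*

*(2) $m\geq2$, $\sum p_i=0$, and $M$ depends on no further vectors.*

*Then $M$ is a sum of terms each of which contains a component of every $g_i$ as a factor.*

*Proof.* Let $B_i$ be the ring of polynomials in the components of $p_i$. For a vector leg and a scalar leg respectively, we have the exact sequences

$$0\to Z_i\to B_i\otimes\mathbb C^L\xrightarrow{\ \epsilon_i\to p_i\ }B_i\xrightarrow{\ p_i=0\ }\mathbb C\to0,\qquad 0\to Z_i\to B_i\xrightarrow{\ p_i=0\ }\mathbb C\to0 .\tag{5.2}$$

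In both cases the kernel $Z_i$ is generated by the components of $g_i$, by the exactness of the Koszul complex [19]. Delete the $Z_i$ and take the tensor product of these complexes over $\mathbb C$. The Künneth formula gives an exact sequence

$$0\to\textstyle\bigotimes_iZ_i\to X^0\to X^1\to\dots\to X^{t-1}\to\mathbb C\to0,\tag{5.3}$$

where $t$ is $m$ plus the number of vector legs. The conditions on $M$ say that it lies in the kernel of $X^0\to X^1$. This proves case (1).

For case (2) put $P=\sum p_i$. Every summand of $X^0,\dots,X^{t-1}$ contains some $B_i$, and is therefore a free module over the ring $\mathbb C[P]$ of polynomials in $P$. So Eq.(5.3) is the beginning of a free resolution of $\mathbb C$ over this ring.

The solutions at $P=0$, modulo those coming from $\bigotimes Z_i$, consequently form the space

$$\mathrm{Tor}_{t-1}^{\mathbb C[P]}(\mathbb C,\mathbb C)=\Lambda^{t-1}\mathbb C^L .\tag{5.4}$$

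The equality again follows from the Koszul complex, and all maps commute with $O(L)$. There is no $O(L)$-invariant antisymmetric tensor of rank $t-1\geq1$. Since $M$ is invariant, its class is zero. ∎

**Lemma 2.** *Let $N\neq0$ be a reduced numerator with $r\geq2$, homogeneous of index $\omega\leq0$. Suppose that it obeys Eqs.(4.5) and (4.8) for its single legs. Then $\omega=0$, no corner has more than two legs, and*

$$N=\sum_IM_I\prod_{i\in I}y_i .\tag{5.5}$$

*Here $I$ runs over the sets of single vector legs. Each $M_I$ is linear in the $g_i$ of every single leg outside $I$, and contains no other momenta.*

*Proof.* Expand $N$ in the $y_i$ as in Eq.(5.5), with $M_I$ a polynomial in the other coordinates. The $y_i$ are independent on the cut, also when a single scalar leg has zero momentum. Hence each $M_I$ separately obeys the conditions of Lemma 1 for the single legs outside $I$.

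If these are not all the legs, we eliminate the momentum of one of the others and use case (1). Otherwise we use case (2). Let $n_1$ be the number of single legs, and $\nu_a$ the number of legs in corner $a$. A non-zero $M_I$ has degree at least $n_1-|I|$, so that

$$n_1\leq\deg N=\omega+2r-n=\omega+\sum_a(2-\nu_a)\leq\omega+n_1 .\tag{5.6}$$

Since $\omega\leq0$, equality holds throughout, and all the assertions follow. ∎

By averaging over $O(L)$, we may take each $M_I$ to be an invariant multilinear form.

The building blocks $y_i$ and $F_i$ are familiar from explicit one-loop gluon integrands [20]. The point of Lemma 2 is that nothing else can occur. In particular, there is no room for an inverse propagator $p_i^2$ on an external leg, which is the mark of a pinch term.

Lemma 2 applies to the leading polygons, and has two consequences.

First, *every two-leg corner of a non-zero leading numerator consists of two scalars.* The momentum $p_i$ of a leg in such a corner does not appear in $M_I$, and can be varied freely. If that leg were a vector, Eq.(4.5) would give $N_\sigma=0$.

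Second, $\omega_0=0$. Thus, if two solutions of (P) and (W) have the same terms of index zero, their difference reduces to polygons with $r=1$. By section 6.4, which does not use (C), they then agree for all $n\geq3$. This is statement b) of the Introduction.

# 6 Proof of uniqueness

We now use (C) to show that all leading numerators vanish, which is a contradiction.

## 6.1 The massless amplitudes

The amplitudes are linear in the one-loop vertices, so those built from $\Delta$ have vanishing cuts on the polygons of (C).

These cuts also vanish if one external wave is a pure gauge $R_0\theta$. To see this, let $\Phi'$ be the classical solution generated by the other waves, and extend $\theta$ iteratively so that $R_0^\dagger R[\Phi']\theta=0$. Then $R[\Phi']\theta$ obeys both the gauge condition and the field equations linearized around $\Phi'$. It is therefore the part of $\Phi$ linear in that wave, and (W) applies.

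For a massive vector boson with mass $M$ and unit eigenvector $t$, we may thus use the combination of physical and pure gauge waves

$$w=\Big(\frac{iM\,\zeta}{\zeta\cdot p}\,t,\ \frac{tv}{M}\Big),\tag{6.1}$$

where $\zeta$ is a fixed vector.

Now rescale as in section 4.1, and let the momenta approach a generic massless configuration. The masses and the dimensionful couplings in the trees are multiplied by $\lambda$. As $\lambda\to0$, Eq.(6.1) becomes a Goldstone wave, as in the equivalence theorem [14]. Together with the transverse vectors and the physical scalars, this yields all the states of the symmetric massless theory.

We conclude that *the amplitudes built from $\Delta_0$ and the trees of the massless theory have vanishing cuts on the polygons of (C).*

## 6.2 Polygons with four or more lines

**Lemma 3.** *Let $M$ be an $O(L)$-invariant multilinear form in $g_1,\dots,g_m$, and let $n\geq\max(m,4)$. Suppose that $M$ vanishes whenever $p_i^2=p_i\cdot\epsilon_i=0$ for all $n$ legs and $p_1+\dots+p_n=0$. Then $M=0$.*

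*Proof.* $M$ is a polynomial in $p_i\cdot p_j$, $p_i\cdot\epsilon_j$ and $\epsilon_i\cdot\epsilon_j$ with $i\neq j$. Without momentum conservation these are independent, even on shell.

If $m\leq n-2$, the remaining null momenta can balance any $p_1+\dots+p_m$, so $M=0$.

If $m=n-1$, the only constraint is $(p_1+\dots+p_m)^2=0$. Since $m\geq3$, generic null momenta can be made to satisfy it by multiplying $p_1$ by a non-zero number. As $M$ is linear in $p_1$, again $M=0$.

Let $m=n$, and choose two legs $b$ and $c$. Take generic null momenta $p_i$ for $i\neq c$, and put $Q=\sum_{i\neq b,c}z_ip_i$. This sum has at least two terms, and the equation

$$2p_b\cdot Q+\tau Q^2=0\tag{6.2}$$

is linear in each $z_i$. It therefore has a solution $z_i(\tau)$ with all $z_i(0)\neq0$. The momenta $p_b$, $-p_b-\tau Q$ and $\tau z_ip_i$ are null and add up to zero. Evaluate $M$ on them, with $\epsilon_c(\tau)$ kept transverse, divide by $\tau^{n-2}$, and let $\tau\to0$. We find that $M$ vanishes on shell whenever $p_c=p_b$, with the other momenta unconstrained.

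Suppose that $M\neq0$, and draw one of its monomials as a graph, with the legs as nodes and the scalar products as edges. There are at least four nodes, each of valence one or two, and no edge joins a node to itself. Hence there are two edges with four distinct ends $a,b,c,e$.

$M$ is odd under $p_i\leftrightarrow\epsilon_i$, so we may take the monomial to be $(p_a\cdot p_b)(p_c\cdot p_e)J$, where $J$ contains none of these four momenta. Consider the three terms of $M$

$$\big[x_1(p_a\cdot p_b)(p_c\cdot p_e)+x_2(p_a\cdot p_c)(p_b\cdot p_e)+x_3(p_a\cdot p_e)(p_b\cdot p_c)\big]J .\tag{6.3}$$

At $p_b=p_c$ the first two merge into a monomial which no other term produces, so $x_1+x_2=0$. The choices $p_b=p_e$ and $p_c=p_e$ give $x_1+x_3=0$ and $x_2+x_3=0$. Thus $x_1=0$, a contradiction. ∎

Let $r_0=4$, and let $\sigma$ be leading with $N_\sigma\neq0$. It has $n\geq4$ legs and at most two in each corner, so (C) applies to it.

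Consider the cut on $\sigma$ of the $n$-particle amplitude. A contribution with an extra line, or with two particles joined by a tree, would come from a polygon with $n-r<s$. The cut is therefore $N_\sigma$ alone, and $N_\sigma$ vanishes for generic on-shell legs. The on-shell conditions are linear in the scalar products, so it vanishes for all on-shell legs.

The $y_i$ remain independent on shell. Hence each $M_I$ in Eq.(5.5) satisfies the hypothesis of Lemma 3, and $N_\sigma=0$. This excludes $r_0=4$.

## 6.3 Triangles and bubbles

Let $r_0$ be 2 or 3. On-shell kinematics with fewer than four particles is too degenerate for the previous argument. We shall instead produce the off-shell legs from pairs of scalars.

No polygon of $\Delta_0$ now has more than $r_0$ lines, so the r.h.s. of Eq.(4.7) is zero. Let $\sigma$ be leading with $N_\sigma\neq0$. Since $\mathcal S_0=\mathcal S$, the vectors $\theta u$ span $\mathcal S$, and so $\sigma$ has no single scalar legs. Likewise $N_\sigma$ vanishes if a single vector leg has $t_i\in[\mathfrak g,\mathfrak g]$. Each corner of $\sigma$ is thus either an Abelian vector leg or a pair of scalars.

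Replace each vector leg by two on-shell scalars, and consider the corresponding cut of the amplitude with $2r_0\geq4$ scalars. The massless theory has no cubic scalar coupling. So a pair $(u,p)$, $(u',p')$ either enters the loop directly, or first produces a vector leg with

$$t^a\epsilon_\mu\ \propto\ (u\cdot T_au')\,\frac{(p-p')_\mu}{(p+p')^2}.\tag{6.4}$$

Every contributing polygon has $r_0$ lines and no proper refinement in $\Delta_0$. Its numerator is thus a cut, and is Bose symmetric. Its single legs are vectors. They obey Eq.(4.5), because the r.h.s. of Eq.(4.3) vanishes when $\theta$ is single.

Lemma 2 therefore applies to all these polygons, leading or not. Their numerators do not depend on how the momentum is shared within a scalar pair, so they are symmetric in $u$ and $u'$. Eq.(6.4), on the other hand, is antisymmetric.

Now antisymmetrize in $u,u'$ the pairs which replaced vector legs, and symmetrize the others. Only $N_\sigma$ survives, with its vector legs given by Eq.(6.4). This expression must vanish.

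At fixed $P=p+p'$ with $P^2\neq0$, the vectors $p-p'$ span the space orthogonal to $P$. The direction $P$ is covered by Eq.(4.5). The Abelian components of $u\cdot T_au'$ span all Abelian directions, since no Abelian field decouples. Hence $N_\sigma=0$, which excludes $r_0=2$ and $r_0=3$.

## 6.4 Tadpoles

The supposition of section 4.1 is thus false, and $\Delta$ reduces to polygons with $r=1$. For these, (P) gives $\delta\leq2-n$. They exist only for $n\leq2$, and integrate to constants. Up to a field independent term,

$$\Delta=\int d^dx\left[f(\varphi)+\tfrac12\gamma_{ab}A^a_\mu A^b_\mu\right],\qquad\deg f\leq2 .\tag{6.5}$$

The only term linear in $A$ in the gauge variation is $\gamma_{ab}A^a_\mu\partial_\mu\theta^b$. The integrated WI therefore require that $\gamma=0$ and that $f$ be invariant. This completes the proof of (ii).

# 7 The limits of uniqueness

Let $\mathcal E=\delta S/\delta\varphi=-D^2\varphi+V'(\varphi)$. For any field $\psi$ which transforms like $\varphi$, define

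$$\Xi[\psi]=\int d^dx\,d^dy\ \mathcal E(x)\cdot\langle x|(-D^2+m^2)^{-1}|y\rangle\,\psi(y)\ \langle y|(-\partial^2+m'^2)^{-1}|x\rangle .\tag{7.1}$$

This functional obeys (W), by the same algebra as in section 3. It has no cuts of the type in (C), because one corner carries the field equation.

The index is the sum over the corners of (legs + momenta − 2). The corner $\mathcal E$ contributes at most $+1$, and each corner from the expansion of $D^2$ contributes zero.

**Extended scalar sectors.** Let $\mathcal S_0\neq\mathcal S$, and let $\pi$ project on the orthogonal complement of $\mathcal S_0$. Then $\pi$ commutes with the $T_a$ and $\pi T_av=0$, so $\psi=\pi h$ transforms homogeneously. Its corner contributes $-1$ to the index. Hence $\widehat\Gamma+\alpha\,\Xi[\pi h]$ satisfies (P), (W) and (C) for every $\alpha$. The scalar self-energy changes by

$$\alpha\left(2p^2\pi+V''\pi+\pi V''\right)\int\frac{d^dk}{(2\pi)^d}\frac1{(k^2+m^2)\left((k+p)^2+m'^2\right)},\tag{7.2}$$

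with $V''$ evaluated at $v$. This is non-local, which proves (iii).

The singlet extension of the SM, and the two-doublet model with a neutral vacuum, belong to this class. The freedom noticed in [15] thus has a precise boundary: for $\mathcal S_0=\mathcal S$ no modification of the pinching rules compatible with our requirements can change the vertices.

**The power counting bound.** In the SM take $\psi=\varphi=v+h$, $m=M_W$ and $m'=M_Z$. In the terms containing $v$, two propagators carry the same momentum. Partial fractions bring these terms to the form of Eq.(2.3), with $\omega\leq1$ and with physical masses only.

The terms containing $h$ change the scalar self-energies by Eq.(7.2) with $\pi=1$. They also add bubbles to the $HHH$ vertex, through the part of $\mathcal E$ quadratic in $h$. So uniqueness fails if $\omega\leq0$ is weakened to $\omega\leq1$.

**The other requirements.** The conventional Feynman gauge vertices satisfy (P) and (C), but not (W). Adding the loop of an extra charged scalar multiplet to $\widehat\Gamma$ preserves (P) and (W), but not (C). None of the three requirements can therefore be dropped.

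# 8 Conclusions

We have shown that at one loop the off-shell bosonic vertices of the SM are determined by the Ward identities, the on-shell cuts and term by term power counting. This includes the transverse parts of $\gamma W^-W^+$, $ZW^-W^+$ and $\chi W^-W^+$, and every vertex with more legs. Any procedure which meets these requirements must give Eq.(3.4), whatever gauge or process it starts from. Gauge independence, the absence of unphysical thresholds and the value $\xi_Q=1$ are consequences. The shifts discussed in [9] exist, but in the SM none that preserves (W) and (C) is compatible with (P), apart from the constant $\kappa$.

The requirements are imposed on $d$-dimensional cuts, which is the level at which the PT operates. We have not shown that the integrated four-dimensional amplitudes would suffice. The WI are also needed for all $n$. For example, those of the TBVs alone place no restriction on the $HHH$ vertex. Vertices with external fermions have not been treated.

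Finally, the theorem does not carry over unchanged to two loops. Join the invariant operators $\varphi\cdot\mathcal E$ and $\varphi^2-v^2$ by the scalar two-loop self-energy graph with five propagators. The result is gauge invariant, vanishes on classical solutions and obeys renormalizable power counting. A characterization of the all-order functions of [5,6] will therefore need a further condition.
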